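\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\Hom}{\operatorname{Hom}}
\nc{\Sym}{\operatorname{Sym}}
\nc{\HH}{\operatorname{H}}
\nc{\Db}{\mathrm{D}^{b}}
\nc{\Dbgr}{\mathrm{D}^{b}_{gr}}
\nc{\Dsg}{\mathrm{D}^{k^\times}_{sg}}
\nc{\ex}{{\textstyle\bigwedge\nolimits}}
\nc{\cD}{\mathcal{D}}\nc{\cE}{\mathcal{E}}\nc{\cF}{\mathcal{F}}
\nc{\cG}{\mathcal{G}}\nc{\cL}{\mathcal{L}}\nc{\cM}{\mathcal{M}}
\nc{\cN}{\mathcal{N}}\nc{\cO}{\mathcal{O}}\nc{\cP}{\mathcal{P}}
\nc{\cR}{\mathcal{R}}\nc{\cS}{\mathcal{S}}\nc{\cT}{\mathcal{T}}
\nc{\cV}{\mathcal{V}}\nc{\ZZ}{\mathbb{Z}}

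\title[A Direct Proof of Isik's Equivalence]{A Direct Proof of Isik's
Equivalence between a Derived Category and a Singularity Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Isik's theorem that the derived category of the zero
scheme of a regular section is the graded singularity category of a
hypersurface in the dual bundle. The proof uses only ordinary complexes of
graded modules, and it gives the dg statement as well.
\end{abstract}

\maketitle

Let $X$ be a smooth variety over a field $k$, and let $Y\subset X$ be the zero
scheme of a regular section $s$ of a vector bundle $E$ of rank $r\geq 1$. The
section can be read as a function $W$ on the total space of $E^\vee$, linear
along the fibres. The hypersurface $Z=W^{-1}(0)$ is preserved by scaling the
fibres, so it has an equivariant singularity category $\Dsg(Z)$. M.~U.~Isik
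\cite{isik} proved that
\begin{equation*}
  \Db(Y)\cong\Dsg(Z),
\end{equation*}
both as triangulated categories and as dg categories.

We reprove this by checking directly that one functor is an equivalence. The
functor $\Phi$ pulls a sheaf back from $Y$ to $E^\vee|_Y$ and regards the result
as a sheaf on $Z$. The check consists of one Ext computation and repeated use of
one operation, which removes the lowest graded piece of a complex by taking a
cone. It needs no duality theorem, no dg algebras and no category of matrix
factorizations. The field is arbitrary, $X$ need not be quasi-projective, and
$Y$ may be singular or non-reduced.

Several proofs of the theorem and its variants are known. Isik's rests on the
linear Koszul duality of I.~Mirkovi\'c and S.~Riche \cite{mr}, followed by a
localization and Gorenstein duality on $Y$; it reaches the dg level through
uniqueness of enhancements \cite{lo}. I.~Shipman \cite{shipman} independently
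proved a version for global matrix factorizations. Y.~Hirano \cite{hirano}
extended it to gauged Landau--Ginzburg models, using relative singularity
categories, and Y.~Toda \cite[Theorem 2.3.3]{toda} treats derived zero loci.
These three works take place in derived categories of factorizations, and a
further comparison theorem leads from there to $\Dsg(Z)$. Our functor is theirs,
and its projectivized form goes back to D.~Orlov \cite{orlovLG}.

The closest work in method is that of J.~Burke and G.~Stevenson
\cite[Theorem 7.5]{bs}. They obtain the case of a regular sequence in a regular
ring from an extension of Orlov's theorem on graded Gorenstein rings
\cite{orlovGr}, whose proof uses local cohomology and Grothendieck duality. We
do not use that theorem, but we take from \cite{orlovGr,bs} the idea of computing
the singularity category with complexes that live in non-negative degrees and
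have no maps to perfect complexes living in those degrees. Other ingredients are
also borrowed. The resolution in section~\ref{sec:tate} is that of Tate and
Shamash \cite{tate,shamash}. The operator $\delta$ there is the familiar Koszul
factorization, and the argument for its exactness modulo $W$ is Eisenbud's
\cite{eisenbud}. The periodicity used at the very end appears in
\cite[\S2]{orlovLG}. Measuring a complex by its weights along the fixed locus is
the basic device of grade restriction windows \cite{segal,hl}. Our contribution
is to combine these into a direct argument, in particular through
Proposition~\ref{prop:generate}, which reduces any complex to a single weight.
Each of these ingredients is proved below in the form in which we need it.

\subsection*{Summary}
In section~\ref{sec:modules} we pass to graded modules over
$\cR=\Sym\cE/(W)$, where $\cE$ is the sheaf of sections of $E$, and introduce
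$\Phi$ and the cone operation. In section~\ref{sec:tate} we resolve
$\Phi\cO_Y$. This shows that $\Phi$ is fully faithful before perfect complexes
are divided out, and that its image has no maps to perfect complexes in
non-negative degrees. In section~\ref{sec:equivalence} we apply the cone
operation twice. First it moves the fractions that define morphisms in $\Dsg(Z)$
into non-negative degrees, which gives full faithfulness. Then it turns any
complex into one induced from a single degree, which gives essential
surjectivity.

\section{Sheaves of Graded Modules}\label{sec:modules}

Varieties are integral and separated. Tensor products are over $\cO_X$ unless
indicated. In local formulas $e_1,\dots,e_r$ is a basis of $\cE$, the dual basis
is $\xi_1,\dots,\xi_r$, and $s=\sum s_\alpha e_\alpha$. Regularity of $s$ means
that the Koszul complex $(\ex^\bullet\cE^\vee,\partial)$, where $\partial$ is
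contraction with $s$, resolves $\cO_Y$. In particular $s\neq0$.

Let $\cS=\Sym\cE$, with $\cE$ in internal degree $1$. The function $W$ is $s$
regarded as a section of $\cS_1$. It is a non-zero-divisor, and we define $\cR$
by the exact sequence
\begin{equation}\label{eq:R}
  0\to\cS(-1)\xrightarrow{\,W\,}\cS\to\cR\to0 .
\end{equation}
Lower indices denote internal degree, and $\cM(n)_j=\cM_{n+j}$. Note that
$\cR_0=\cO_X$. Since $Z=\mathbf{Spec}_X\cR$, equivariant coherent sheaves on $Z$
are the same as coherent graded $\cR$-modules. We write $\Dbgr(\cR)$ for the
derived category of bounded complexes of these. Morphisms preserve internal
degree.

\begin{definition}
As in \cite{isik}, the objects of the thick subcategory of $\Dbgr(\cR)$
generated by the $\cR(j)$, $j\in\ZZ$, are called \emph{strictly perfect}, and
objects that are strictly perfect locally on $X$ are called \emph{perfect}. The
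category $\Dsg(Z)$ is the Verdier quotient of $\Dbgr(\cR)$ by the perfect
objects.
\end{definition}

We use two standard facts. First, since $X$ is smooth, every bounded complex of
coherent $\cO_X$-modules receives a quasi-isomorphism from a bounded complex of
vector bundles \cite[Exercises III.6.8, III.6.9]{hartshorne}. Second, $\Db(Y)$
and $\Dbgr(\cR)$ embed fully faithfully in the corresponding derived categories
of quasi-coherent modules. This holds because every quasi-coherent module is the
union of its coherent submodules; see \cite[Proposition 3.5]{huybrechts}.

We also need the Koszul complex of the zero section of $E^\vee$. For a graded
$\cS$-module $\cM$, let $\kappa=\sum\iota_{\xi_\alpha}\otimes e_\alpha$ act on
$\ex^\bullet\cE\otimes\cM$, where $\iota$ denotes contraction. For $\cM=\cS$ this
is the Koszul resolution of $\cO_X=\cS/\cS_{>0}$. Its terms are flat over
$\cO_X$, so for every $\cO_X$-module $\cF$ the augmentation is a
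quasi-isomorphism
\begin{equation}\label{eq:koszul}
  (\ex^\bullet\cE\otimes\cS\otimes\cF,\ \kappa)\xrightarrow{\ \sim\ }\cF .
\end{equation}

For a quasi-coherent $\cO_X$-module $\cF$, the formula
$W\cdot(1\otimes f)=\sum e_\alpha\otimes s_\alpha f$ shows that
\begin{equation}\label{eq:kills}
  W\text{ annihilates }\cS\otimes\cF
  \quad\Longleftrightarrow\quad
  \cF\text{ is an }\cO_Y\text{-module.}
\end{equation}

\begin{definition}
For a quasi-coherent $\cO_Y$-module $\cF$, let $\Phi\cF$ be the graded
$\cR$-module $\cS\otimes\cF$. This functor is exact and preserves coherence, so
applying it termwise gives $\Phi:\Db(Y)\to\Dbgr(\cR)$.
\end{definition}

Let $\cV$ be a finite resolution of a coherent $\cO_Y$-module $\cF$ by vector
bundles on $X$. Tensor \eqref{eq:R} with $\cV$ and take the long exact sequence.
As $W$ acts by zero on $\Phi\cF$, the only cohomology of $\cR\otimes\cV$ is
\begin{equation}\label{eq:tor}
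  \HH^0(\cR\otimes\cV)=\Phi\cF,\qquad
  \HH^{-1}(\cR\otimes\cV)\cong\Phi\cF(-1).
\end{equation}
The second isomorphism is the connecting map: lift a cycle to $\cS\otimes\cV$,
apply the differential, and divide by $W$.

For a complex $\cM$ of graded modules, write $\cM\geq a$ if the complex $\cM_j$
is acyclic for all $j<a$, and $\cM\leq b$ if it is acyclic for all $j>b$. Every
$\cM\in\Dbgr(\cR)$ satisfies $\cM\geq a$ for all sufficiently negative $a$. Here
is the operation mentioned in the introduction.

\begin{lemma}\label{lem:cone}
If $\cM\in\Dbgr(\cR)$ and $\cM\geq a$, there is an exact triangle
\begin{equation*}
  \cR(-a)\otimes\cV\to\cM\to\cM^+\to
\end{equation*}
in which $\cM^+\geq a+1$ and $\cV$ is a bounded complex of vector bundles on $X$.
In particular $\cM\to\cM^+$ has a perfect cone.
\end{lemma}

\begin{proof}
Choose a quasi-isomorphism $\cV\to\cM_a$ and extend it $\cR$-linearly to
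$\cR(-a)\otimes\cV\to\cM$. The source is zero in internal degrees below $a$ and
equals $\cV$ in degree $a$. Hence the cone $\cM^+$ is acyclic in internal degrees
at most $a$.
\end{proof}

\section{The Tate Resolution}\label{sec:tate}

On $\ex^\bullet\cE^\vee\otimes\cS$, consider $\partial$ together with
$\theta=\sum(\xi_\alpha\wedge-)\otimes e_\alpha$. They satisfy
$\partial^2=\theta^2=0$ and $\partial\theta+\theta\partial=W$, so they
anticommute over $\cR$. We obtain a complex
\begin{equation*}
  \cT=\bigoplus_{i,j\geq0}\ex^i\cE^\vee\otimes\cR(-j),
  \qquad d=\partial+\theta,
\end{equation*}
with the summand $(i,j)$ in cohomological degree $-i-2j$. Here $\partial$ maps
$(i,j)$ to $(i-1,j)$, while $\theta$ maps $(i,j)$ to $(i+1,j-1)$ and is zero for
$j=0$.

\begin{lemma}\label{lem:tate}
The complex $\cT$ is a resolution of $\Phi\cO_Y$.
\end{lemma}

\begin{proof}
It is the total complex of a double complex with finitely many terms in each
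total degree. Take cohomology for $\partial$ first. By \eqref{eq:tor}, applied to
the Koszul resolution of $\cO_Y$, we get $\Phi\cO_Y(-j)$ at $(0,j)$ and
$\Phi\cO_Y(-j-1)$ at $(1,j)$, and nothing else. Since $\partial\theta f=Wf$ for
$f\in\cS$, the map induced by $\theta$ from $(0,j+1)$ to $(1,j)$ is the identity.
Only $\Phi\cO_Y$ at $(0,0)$ survives.
\end{proof}

\begin{lemma}\label{lem:ext}
Suppose that $X$ is affine.
\begin{enumerate}
\item[(a)] If $\cG$ is a coherent $\cO_Y$-module, then
  $\Hom(\Phi\cO_Y,\Phi\cG[n])=0$ for $n\neq0$.
\item[(b)] If $\cP$ is strictly perfect and $\cP\geq0$, then
  $\Hom(\Phi\cO_Y,\cP[n])=0$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify sheaves with their modules of sections. For any graded $\cS$-module
$\cN$, the transpose of $\partial+\theta$ is the operator
\begin{equation*}
  \delta=(s\wedge-)+\kappa\quad\text{on }\ex^\bullet\cE\otimes\cN,
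  \qquad\text{and}\quad\delta^2=W .
\end{equation*}
If $\cN$ is an $\cR$-module we thus have a complex
$C(\cN)=(\ex^\bullet\cE\otimes\cN,\delta)$, with $\ex^i\cE\otimes\cN_j$ in
cohomological degree $i+2j$. It depends exactly on $\cN$, so taking total
complexes extends $C$ to an exact functor from $\Dbgr(\cR)$ to the derived
category of vector spaces.

By Lemma~\ref{lem:tate}, $\cT$ is a projective resolution of $\Phi\cO_Y$. We have
$\Hom(\ex^i\cE^\vee\otimes\cR(-j),\cN)=\ex^i\cE\otimes\cN_j$, so
$\Hom^\bullet(\cT,\cN)\cong C(\bigoplus_{j\geq0}\cN_j)$. For a complex
$\cN\geq0$, the inclusion of $\bigoplus_{j\geq0}\cN_j$ in $\cN$ is a
quasi-isomorphism. Therefore
\begin{equation*}
  \Hom(\Phi\cO_Y,\cN[n])\cong\HH^nC(\cN)\qquad\text{whenever }\cN\geq0 .
\end{equation*}

(a) The $s_\alpha$ annihilate $\Phi\cG$, so $\delta=\kappa$ on $C(\Phi\cG)$. By
\eqref{eq:koszul} the only cohomology is $\cG$, at $i=j=0$.

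(b) The complex $C(\cR)$ is acyclic. Indeed, if $x\in\ex^\bullet\cE\otimes\cS$
represents a cycle, then $\delta x=Wy$ for some $y$. Applying $\delta$ gives
$Wx=W\delta y$, so $x=\delta y$. Each $C(\cR(j))$ is a shift of $C(\cR)$, so $C$
vanishes on the thick subcategory generated by the $\cR(j)$.
\end{proof}

\begin{proposition}\label{prop:hom}
Let $X$ be any smooth variety, and let $\cF\in\Db(Y)$.
\begin{enumerate}
\item[(a)] For $\cG\in\Db(Y)$, the map
  $\Phi:\Hom(\cF,\cG[n])\to\Hom_{\Dbgr(\cR)}(\Phi\cF,\Phi\cG[n])$ is bijective
  for all $n$.
\item[(b)] If $\cP$ is perfect and $\cP\geq0$, then
  $\Hom_{\Dbgr(\cR)}(\Phi\cF,\cP[n])=0$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $X$ is affine and $\cP$ is strictly perfect. If $\cF=\cO_Y$
and $\cG$ is a sheaf, the map in (a) for $n=0$ is the identity of
$\Gamma(Y,\cG)$, and the remaining assertions are Lemma~\ref{lem:ext}. The five
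lemma extends this to all $\cG$ and to all bounded complexes $\cF$ of finite free
$\cO_Y$-modules. For arbitrary $\cF$, cutting off a free resolution in degree
$-m\ll0$ gives a triangle
\begin{equation*}
  \cF'[m]\to\cL\to\cF\to\cF'[m+1],
\end{equation*}
with $\cL$ a bounded complex of finite free modules and $\cF'$ a sheaf. For fixed
$n$ and large $m$, the outer terms have no maps to $\cG[n]$, and their images
under $\Phi$ have no maps to $\Phi\cG[n]$ or $\cP[n]$, because negative Ext
groups vanish. So both statements pass from $\cL$ to $\cF$.

In general, cover $X$ by finitely many affine opens on which $\cP$ is strictly
perfect, and work with quasi-coherent modules. Let $u:U\to X$ be the inclusion of
an intersection of members of the cover. Both $U$ and $u$ are affine. The adjoint
functors $u^*$ and $u_*$ are therefore exact, and they commute with $\Phi$ by the
projection formula. By adjunction and the affine case, (a) and (b) hold with
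$u_*u^*\cG$ and $u_*u^*\cP$ in place of $\cG$ and $\cP$. The \v{C}ech resolution
builds $\cG$ and $\cP$ from these complexes by finitely many shifts and cones, so
the five lemma finishes the proof.
\end{proof}

\section{From the Derived Category to the Singularity Category}
\label{sec:equivalence}

Let $\bar\Phi:\Db(Y)\to\Dsg(Z)$ be $\Phi$ followed by the quotient functor.

\begin{proposition}\label{prop:ff}
The functor $\bar\Phi$ is fully faithful.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:hom}(a), it suffices to show that
\begin{equation*}
  \Hom_{\Dbgr(\cR)}(\Phi\cF,\Phi\cG)\to\Hom_{\Dsg(Z)}(\Phi\cF,\Phi\cG)
\end{equation*}
is bijective. An element of the target is a fraction $t^{-1}f$, where
$f:\Phi\cF\to\cM$ and $t:\Phi\cG\to\cM$ are morphisms in $\Dbgr(\cR)$ and $t$ has
a perfect cone. An element $g$ of the source maps to zero exactly when $tg=0$ for
some such $t$.

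In both situations we may compose with the map $\cM\to\cM^+$ of
Lemma~\ref{lem:cone}. After finitely many such steps, $\cM\geq0$. Since
$\Phi\cG\geq0$, the cone of $t$ is then a perfect complex $\cP\geq0$. By
Proposition~\ref{prop:hom}(b), composition with $t$ is a bijection
\begin{equation*}
  \Hom_{\Dbgr(\cR)}(\Phi\cF,\Phi\cG)\to\Hom_{\Dbgr(\cR)}(\Phi\cF,\cM).
\end{equation*}
So $f=tg$ for some $g$, which gives surjectivity, and $tg=0$ forces $g=0$, which
gives injectivity.
\end{proof}

\begin{proposition}\label{prop:generate}
Every object of $\Dsg(Z)$ is isomorphic to a complex whose cohomology modules
have the form $\Phi\cF(-b)$, with $\cF$ a coherent $\cO_Y$-module and $b\in\ZZ$.
\end{proposition}

\begin{proof}
For a bounded complex $\cM$ of coherent graded $\cS$-modules, let $K(\cM)$ be the
total complex of $(\ex^\bullet\cE\otimes\cM,\kappa)$, with $\ex^i\cE$ in
cohomological degree $-i$ and internal degree $i$. Thus $K(\cM)_j$ is the total
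complex of
\begin{equation}\label{eq:strand}
  \ex^r\cE\otimes\cM_{j-r}\to\dots\to\cE\otimes\cM_{j-1}\to\cM_j .
\end{equation}
The complex $K(\cM)$ computes $\cO_X\otimes^L_\cS\cM$. Its total cohomology is
coherent over $\cS$ and annihilated by $\cS_{>0}$, so it occupies finitely many
internal degrees.

Given $\cM\in\Dbgr(\cR)$, we can therefore choose $a\leq b$ with
\begin{equation*}
  \cM\geq a\qquad\text{and}\qquad K(\cM)\leq b .
\end{equation*}
If $a<b$, apply Lemma~\ref{lem:cone}. By \eqref{eq:R} and \eqref{eq:koszul} we
have $K(\cR(-a)\otimes\cV)\leq a+1$; this is where it matters that $W$ has degree
one. Hence $\cM^+\geq a+1$ and still $K(\cM^+)\leq b$. Since $\cM\cong\cM^+$ in
$\Dsg(Z)$, repeating this step reduces us to the case $a=b$.

We claim that the multiplication map $\cS(-b)\otimes\cM_b\to\cM$ is now a
quasi-isomorphism of complexes of $\cS$-modules. Its cone $\cN$ satisfies
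$\cN\geq b+1$, and $K(\cN)\leq b$ by \eqref{eq:koszul}. Let $j>b$ and suppose that
$\cN\geq j$. Then \eqref{eq:strand} shows that $\cN_j$ is quasi-isomorphic to
$K(\cN)_j$, which is acyclic. So $\cN\geq j+1$, and the claim follows by
induction.

Consequently $\HH^n(\cM)\cong\cS(-b)\otimes\HH^n(\cM_b)$ for every $n$. The left
side is annihilated by $W$, so $\HH^n(\cM_b)$ is an $\cO_Y$-module by
\eqref{eq:kills}.
\end{proof}

Isik's theorem now follows.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth variety over a field $k$, let $s$ be a regular section of a
vector bundle $E$ of positive rank with zero scheme $Y$, and let
$Z=W^{-1}(0)\subset E^\vee$. Then
\begin{equation*}
  \bar\Phi:\Db(Y)\to\Dsg(Z),\qquad\cF\mapsto\Sym\cE\otimes\cF,
\end{equation*}
is an equivalence of triangulated categories.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ff}, $\bar\Phi$ is fully faithful, so its essential image
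is a triangulated subcategory. For a coherent $\cO_Y$-module $\cF$,
\eqref{eq:tor} gives a triangle
\begin{equation*}
  \Phi\cF(-1)[1]\to\cR\otimes\cV\to\Phi\cF\to
\end{equation*}
with perfect middle term. This triangle and its twists show that
$\Phi\cF(-b)\cong\Phi\cF[-2b]$ in $\Dsg(Z)$ for all $b\in\ZZ$. Thus the essential
image contains every $\Phi\cF(-b)$. A bounded complex is built from its
cohomology modules by shifts and cones, so by Proposition~\ref{prop:generate} the
essential image contains every object.
\end{proof}

\begin{remark}
One may also define $\Dsg(Z)$ by dividing by the triangulated subcategory
generated by equivariant vector bundles on $Z$. The proof applies unchanged,
since this subcategory consists of perfect objects and contains all the complexes
$\cR(j)\otimes\cV$. Regularity of $s$ was used only to know that $W\neq0$ and in
Lemma~\ref{lem:tate}. We do not treat the variant for non-regular sections, with
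$\cO_Y$ replaced by a dg algebra, which is mentioned in a remark in \cite{isik}.
\end{remark}

Finally, let $\cD^b(Y)$ be the dg quotient of the dg category of bounded
complexes of coherent sheaves on $Y$ by the acyclic complexes. Define
$\cD^b_{gr}(\cR)$ likewise, and let $\cD^{k^\times}_{sg}(Z)$ be its dg quotient by
the perfect objects. (Starting from quasi-coherent complexes with bounded
coherent cohomology, as in \cite{isik}, gives quasi-equivalent dg categories.)
Over a field, the dg quotient of a pretriangulated dg category by a full
pretriangulated subcategory is pretriangulated, and its homotopy category is the
Verdier quotient \cite[Theorem 3.4]{drinfeld}.

\begin{corollary}
The functor $\Phi$ induces a quasi-equivalence
$\cD^b(Y)\to\cD^{k^\times}_{sg}(Z)$.
\end{corollary}

\begin{proof}
Applied termwise, $\Phi$ is a dg functor that preserves acyclic complexes. It
therefore induces a dg functor between these pretriangulated dg categories. On
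homotopy categories it is the equivalence $\bar\Phi$, so it is a
quasi-equivalence.
\end{proof}

\end{document}
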